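\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Commutation orbits and atomic amalgams]
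{Commutation orbits and atomic amalgams in ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sequential commutation, amalgamated free product, orthogonality,
type $\mathrm{II}_1$ factor, ultrapower}
\subjclass[2020]{Primary 46L10; Secondary 46L54, 46M07}

\begin{abstract}
Let $\cM=\cM_1*_{\cB}\cM_2$ be a Connes-embeddable amalgamated free product
of type $\mathrm{II}_1$ factors. We prove that the sequential commutation
orbits of the two free factors in $\cM^\omega$ are free over an explicit
subalgebra, which differs from $\cB$ only on the diffuse summand of $\cB$.
In particular, they are free over $\cB$ when $\cB$ is atomic. We also show
that this freeness fails for every nonatomic $\cB$ into which neither free
factor intertwines. It fails already for chains of length two whose terms
are all orthogonal to $\cB^\omega$.
\end{abstract}
\maketitle

\section{Introduction}

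Chains of commuting Haar unitary operators were used by Chifan, Ioana, and
Kunnawalkam Elayavalli \cite{CIKE23} to distinguish ultrapowers of non-Gamma
factors, and were studied systematically in \cite{KEP25}. The factors
involved are iterated amalgamated free products, and their analysis rests on
two tools. The first is the lifting of orthogonality from an ultrapower.
After \cite{CIKE23,HI24,PS26}, Ma, Wu, and Ye \cite{MWY26} established this
for all separable amenable subalgebras; see also \cite{Da26}. The second is
the freeness of relative commutants in the ultrapower of a free product
\cite{HI24}. Problem~27 in \cite{KE25} asks whether this freeness persists
along a whole chain.

Let $(\cN,\tau)$ be a tracial von Neumann algebra. A \emph{chain of length
$n$} in $\cN$ is a sequence of Haar unitary operators $w_0,\ldots,w_n\in\cN$
with
\[
 w_{j-1}w_j=w_jw_{j-1}\qquad(1\leqslant j\leqslant n).
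\]
We then say that $w_0$ and $w_n$ are \emph{connected} in $\cN$. The classes
of this equivalence relation are the \emph{sequential commutation orbits}.
For a diffuse von Neumann subalgebra $\cQ\subseteq\cN$, let $\cO(\cQ:\cN)$
be the von Neumann algebra generated by the orbits that meet $\cQ$.

We fix a free ultrafilter $\omega$ on $\NN$, two type $\mathrm{II}_1$
factors $\cM_1,\cM_2$ with separable preduals, and a common von Neumann
subalgebra $\cB$ on which their traces agree. Put
\[
 \cM=\cM_1*_{\cB}\cM_2,\qquad
 \cO_i=\cO(\cM_i^\omega:\cM^\omega)\quad(i=1,2).
\]
A unitary operator $u\in\cM^\omega$ is called \emph{$\cB$-Haar} if
\[
 E_{\cB^\omega}(u^k)=0\qquad(k\neq0);
\]
equivalently, $u$ is Haar and $W^*(u)$ is orthogonal to $\cB^\omega$.
The question in \cite[Problem~27]{KE25} is whether two $\cB$-Haar unitary
operators $v_1,v_2\in\cM^\omega$ must be free when each $v_i$ is connected
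to a $\cB$-Haar unitary operator $u_i\in\cM_i$.

Houdayer and Ioana \cite{HI24} treated the case in which $v_i$ commutes with
$u_i$. Jekel and Kunnawalkam Elayavalli \cite{JKE24} treated chains of
arbitrary length when $\cB=\mathbb C$ and both factors are
\emph{Connes-embeddable}, that is, embed into the ultrapower $\cR^\omega$ of
the hyperfinite type $\mathrm{II}_1$ factor $\cR$.

Our first theorem allows any amalgam. Let $z$ be the central projection of
$\cB$ for which $\cB z$ is diffuse and $\cB(1-z)$ is \emph{atomic}, that is,
a direct sum of matrix algebras.

\begin{theorem}\label{thm:free}
Suppose that $\cM$ is Connes-embeddable, and let
\[
 \cD=(z\cO_1z\vee z\cO_2z)\oplus\cB(1-z).
\]
Then $\cO_1\vee\cD$ and $\cO_2\vee\cD$ are free with amalgamation over
$\cD$. In particular, if $\cB$ is atomic, then $\cO_1$ and $\cO_2$ are free
with amalgamation over $\cB$.
\end{theorem}

This answers \cite[Problem~27]{KE25} affirmatively for Connes-embeddable
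factors and an atomic amalgam; see Corollary~\ref{cor:problem}.

When $\cB$ is diffuse, a chain can run from $\cM_1$ to $\cM_2$ through $\cB$
itself. To exclude this obvious obstruction, one should require every term
of the chains to be $\cB$-Haar. Our second theorem shows that freeness fails
even then, one step beyond the case treated in \cite{HI24}. We write
$\nprec$ for non-intertwining in the sense of Popa \cite{Po06}. No
embeddability is assumed here.

\begin{theorem}\label{thm:counterexample}
Suppose that $z\neq0$ and that $\cM_i\nprec_{\cM_i}\cB$ for $i=1,2$. Then
there are $\cB$-Haar unitary operators $u_i\in\cM_i^\omega$ and
$x_i,v_i\in\cM^\omega$ satisfying
\begin{enumerate}
\item $u_i,x_i,v_i$ is a chain for $i=1,2$;
\item $W^*(u_i,v_i)$ is amenable for $i=1,2$;
\item $v_1z=v_2z$ and $\tau_\omega(v_1v_2^*)=\tau(z)$, so that $v_1$ and
$v_2$ are not even orthogonal.
\end{enumerate}
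In particular, if $\cB$ is diffuse, then a chain of length four consisting
of $\cB$-Haar unitary operators joins $\cM_1^\omega$ to $\cM_2^\omega$.
\end{theorem}

Remark~\ref{rem:prescribed} gives examples with $u_i\in\cM_i$.
If $\cM$ is Connes-embeddable and neither $\cM_i$ intertwines into $\cB$,
the two theorems together show that $\cO_1$ and $\cO_2$ are free over
$\cB^\omega$ if and only if $\cB$ is atomic. The same dichotomy holds for
amenable subalgebras; see Corollary~\ref{cor:equivalence}.

These results fall short of the two main questions about chains.
Theorem~\ref{thm:free} is proved by reduction to \cite{JKE24}, and we could
not remove Connes embeddability, even for $\cB=\mathbb C$. We also do not
determine the possible commutation diameters \cite[Problem~23]{KE25}.
Theorem~\ref{thm:counterexample} does rule out one natural approach to that
problem: orthogonality to the amalgam is not enough to propagate the theorem
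of Houdayer and Ioana along a chain.

Section~\ref{sec:prelim} collects the known results we use and produces
$\cB$-Haar unitary operators in relative commutants. In
Section~\ref{sec:free}, we build the amalgamation over $\cB(1-z)$ from a
single semicircular operator and prove Theorem~\ref{thm:free}. In
Section~\ref{sec:counterexamples}, we prove
Theorem~\ref{thm:counterexample} by constructing two lamplighter algebras
with a common shift.

\section{Preliminaries}\label{sec:prelim}

Embeddings are unital and trace-preserving, and \emph{separable} means having
separable predual. We write $E_{\cQ}$ for the trace-preserving conditional
expectation onto $\cQ$, and $(x_n)_\omega$ for the class of a bounded
sequence in the tracial ultrapower $(\cN^\omega,\tau_\omega)$. We identify
$(\cN^\omega)^\omega$ with $\cN^{\omega'}$, where
$\omega'=\omega\otimes\omega$ is a free ultrafilter on the countable set
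$\NN^2$. This identification respects subalgebras of $\cN$.

Every self-adjoint operator in a diffuse algebra $\cQ$ lies in a diffuse
separable abelian subalgebra, and such a subalgebra is generated by a Haar
unitary operator. Hence $\cQ\subseteq\cO(\cQ:\cN)$. An embedding
$\theta\colon\cN\to\cN_0$ maps chains to chains, so
\begin{equation}\label{eq:functorial}
 \theta(\cQ)\subseteq\cQ_0\quad\Longrightarrow\quad
 \theta\bigl(\cO(\cQ:\cN)\bigr)\subseteq\cO(\cQ_0:\cN_0).
\end{equation}

Two subalgebras containing $\cE$ are \emph{free over $\cE$} if $E_{\cE}$
vanishes on every product of operators in $\ker E_{\cE}$ taken alternately
from the two. For example, $\cM_1^\omega$ and $\cM_2^\omega$ are free over
$\cB^\omega$. We use the standard associativity rule
\begin{equation}\label{eq:associative}
 \cQ_1*_{\cE}\cQ_2=(\cQ_1*_{\cE}\cC)*_{\cC}\cQ_2
 \qquad(\cE\subseteq\cC\subseteq\cQ_2).
\end{equation}

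The theorem of Jekel and Kunnawalkam Elayavalli \cite{JKE24} contains the
following statement. If $\cQ_1,\cQ_2$ are diffuse and Connes-embeddable and
$u_i\in\cQ_i$ are Haar unitary operators, then the orbits of $u_1$ and $u_2$
in $(\cQ_1*\cQ_2)^\omega$ generate free von Neumann algebras. We need only
one case.

\begin{lemma}\label{lem:scalar}
Let $\cN=\cR*L(\ZZ)$. For every free ultrafilter $\omega$ on a countable
set, $\cO(\cR^\omega:\cN^\omega)$ and $L(\ZZ)$ are free.
\end{lemma}

\begin{proof}
Any two Haar unitary operators in $\cR^\omega$ lie in $\prod_\omega\cF_n$
for some matrix subfactors $\cF_n\subseteq\cR$. They therefore commute with
a Haar unitary operator in $\prod_\omega(\cF_n'\cap\cR)$. Thus only one
orbit meets $\cR^\omega$, and this orbit meets $\cR$. The statement above
now applies.
\end{proof}

Let $\cN$ be a type $\mathrm{II}_1$ factor. A standard consequence of
hyperfiniteness \cite{Co76} is that any two embeddings of a separable
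amenable algebra $\cQ$ into $\cN^\omega$ are unitarily conjugate; see
\cite[Section~2.3]{Po14}. Since $\cQ$ embeds into $\cR$, it follows that
every copy of $\cQ$ in $\cN^\omega$ satisfies
\begin{equation}\label{eq:matrix}
 \cQ\subseteq\prod_\omega\cF_n
 \quad\text{for some matrix subfactors }\cF_n\subseteq\cN.
\end{equation}

For $\cA,\cB\subseteq\cN$, the relation $\cA\prec_{\cN}\cB$ of \cite{Po06}
means that $L^2(\cN)$ contains a nonzero $\cA$-$\cB$-subbimodule of finite
right $\cB$-dimension. Equivalently, $L^2(\langle\cN,e_{\cB}\rangle,
\operatorname{Tr})$ contains a nonzero $\cA$-central vector. If $\cN$ is
separable and $\cA\nprec_{\cN}\cB$, then some abelian von Neumann subalgebra
$\cA_0\subseteq\cA$ satisfies $\cA_0\nprec_{\cN}\cB$
\cite[Corollary~F.14]{BO08}.

The next lemma is a simple instance of the independence phenomena studied by
Popa \cite{Po14}.

\begin{lemma}\label{lem:commutant}
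Let $\cN$ be a separable type $\mathrm{II}_1$ factor, and let
$\cB\subseteq\cN$ satisfy $\cN\nprec_{\cN}\cB$. For every separable amenable
$\cQ\subseteq\cN^\omega$ and every $a\in\cN^\omega$, there is a $\cB$-Haar
unitary operator $x\in\cQ'\cap\cN^\omega$ with $E_{\cB^\omega}(ax)=0$.
\end{lemma}

\begin{proof}
Write $a=(a_n)_\omega$, choose $\cF_n$ as in \eqref{eq:matrix}, and fix $n$.
If $\cH$ were a nonzero $(\cF_n'\cap\cN)$-$\cB$-subbimodule of $L^2(\cN)$
of finite right dimension, the closed span of $\cF_n\cH$ would be an
$\cN$-$\cB$-subbimodule of finite right dimension. Thus
$\cF_n'\cap\cN\nprec_{\cN}\cB$, and there is an abelian
$\cA\subseteq\cF_n'\cap\cN$ with $\cA\nprec_{\cN}\cB$.

Let $(p_j)_j$ run through a refining sequence of finite partitions of unity
that generates $\cA$. The maps $\xi\mapsto\sum_jp_j\xi p_j$ are orthogonal
projections on $L^2(\langle\cN,e_{\cB}\rangle)$. They decrease to the
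projection onto the $\cA$-central vectors, which is zero. Hence
\[
 \sum_j\|E_{\cB}(bp_j)\|_2^2
 =\Bigl\langle\sum_jp_jb^*e_{\cB}bp_j,\ e_{\cB}\Bigr\rangle_{\operatorname{Tr}}
 \longrightarrow0\qquad(b\in\cN).
\]
Put $x_n=\sum_j\lambda_jp_j$, where the $\lambda_j$ are independent and
uniformly distributed on the unit circle. The expectation of
\begin{equation}\label{eq:error}
 \|E_{\cB}(a_nx_n)\|_2^2+\sum_{k=1}^n\|E_{\cB}(x_n^k)\|_2^2
\end{equation}
is $\sum_j\|E_{\cB}(a_np_j)\|_2^2+n\sum_j\|E_{\cB}(p_j)\|_2^2$. We can
therefore choose the partition and the $\lambda_j$ so that \eqref{eq:error}
is less than $1/n$. Then $x=(x_n)_\omega$ has the stated properties.
\end{proof}

\section{Freeness of commutation orbits}\label{sec:free}

The proof of Theorem~\ref{thm:free} places $\cM_1$ and $\cM_2$ in one copy
of $\cR^\omega$ and then conjugates $\cM_2$ by a free unitary operator
commuting with $\cB$. This device is familiar from the construction of
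microstates for amalgamated free products \cite{BDJ08}. The point here is
that the unitary operator can be taken trivial on $z$. It can then be built
from a semicircular operator which, by Lemma~\ref{lem:scalar}, is free from
the whole orbit of $\cR^\omega$.

In the next two statements, $(\cN,\tau)$ is any tracial von Neumann algebra,
$\cP\subseteq\cN$ is a von Neumann subalgebra, and $s\in\cN$ is a standard
semicircular operator free from $\cP$. Moreover, $z\in\cP$ is a projection
and $\cB_0\subseteq(1-z)\cP(1-z)$ is an atomic von Neumann subalgebra with
unit $1-z$. Put $\cE=z\cP z\oplus\cB_0$, so that
\begin{equation}\label{eq:expectation}
 E_{\cE}(x)=zxz+E_{\cB_0}\bigl((1-z)x(1-z)\bigr)\qquad(x\in\cP).
\end{equation}

We use the following fact about the operator-valued semicircular operators
of Shlyakhtenko \cite{Sh99}; see \cite{NSS02}. If a $\cP$-valued
semicircular operator $S$ has covariance $\eta$ with
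$\eta(\cP)\subseteq\cE$ and $\eta=\eta\circ E_{\cE}$, then $W^*(\cE,S)$ and
$\cP$ are free over $\cE$.

\begin{lemma}\label{lem:haar}
There is an operator $w\in W^*(\cB_0,s)$ commuting with $\cE$ such that
\[
 w^*w=ww^*=1-z,\qquad E_{\cE}(w^k)=0\quad(k\geqslant1),
\]
and $W^*(\cE,w)$ and $\cP$ are free over $\cE$.
\end{lemma}

\begin{proof}
Let $(e^k_{ij})_{i,j}$ be matrix units for the $k$-th summand of $\cB_0$,
and put $t_k=\tau(e^k_{11})$. Define
\[
 S_k=t_k^{-1/2}\sum_ie^k_{i1}\,s\,e^k_{1i},\qquad S=\sum_kS_k.
\]
Since $s$ is free from $e^k_{11}$, we have
$\|e^k_{11}se^k_{11}\|=2t_k^{1/2}$. The self-adjoint operators $S_k$ thus
have norm two and orthogonal supports under $1-z$, so the series converges
strongly. Moreover,
\[
 e^k_{ij}S=t_k^{-1/2}e^k_{i1}se^k_{1j}=Se^k_{ij},\qquad zS=Sz=0,
\]
and hence $S$ commutes with $\cE$.

The operator $s$ is $\cP$-valued semicircular with covariance
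$x\mapsto\tau(x)1$. Each partial sum $\sum_{k\leqslant K}S_k$ is therefore
$\cP$-valued semicircular. Since $e^k_{i1}e^l_{1j}=0$ for $k\neq l$, its
covariance is
\[
 x\longmapsto\sum_{k\leqslant K}\sum_{i,j}
 t_k^{-1}\tau(xe^k_{ji})\,e^k_{ij}.
\]
Letting $K\to\infty$ in the moment formulas, we see that $S$ is
$\cP$-valued semicircular with covariance $\eta(x)=(1-z)E_{\cE}(x)$.
Consequently, $W^*(\cE,S)$ and $\cP$ are free over $\cE$.

Let $\mu$ be the standard semicircle law. As $\eta(1)=\eta(1-z)=1-z$,
\[
 E_{\cE}(S^n)=\Bigl(\int t^n\,d\mu(t)\Bigr)(1-z)\qquad(n\geqslant1).
\]
Choose a continuous function $f$ from $[-2,2]$ to the unit circle that maps
$\mu$ to the Haar measure. Then $w=(1-z)f(S)$ has the stated properties.
\end{proof}

The unitary operator $z+w$ does not have expectation zero when $z\neq0$.
Nevertheless, it moves $\cP$ into free position over $\cE$.

\begin{proposition}\label{prop:twist}
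Let $w$ be as in Lemma~\ref{lem:haar} and put $U=z+w$. Then $U$ is a unitary
operator commuting with $\cE$, and the following hold.
\begin{enumerate}
\item $\cP$ and $U\cP U^*$ are free over $\cE$.
\item If von Neumann subalgebras $\cQ_1,\cQ_2\subseteq\cP$ contain $\cB_0$
and satisfy $z\cQ_1z=z\cQ_2z$, then $\cQ_1$ and $U\cQ_2U^*$ are free over
$z\cQ_1z\oplus\cB_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $U$ commutes with $\cE$, we have $E_{\cE}(UxU^*)=E_{\cE}(x)$. It
thus suffices to prove that
\begin{equation}\label{eq:word}
 \tau\bigl(x_0\,Ux_1U^*\,x_2\cdots Ux_{2r-1}U^*\,x_{2r}\bigr)=0
\end{equation}
whenever $r\geqslant1$, $x_0,\ldots,x_{2r}\in\cP$, and $E_{\cE}(x_j)=0$ for
$0<j<2r$.

Expand each $U$ as $z+w$ and each $U^*$ as $z+w^*$. By
\eqref{eq:expectation}, $zx_jz=0$ for $0<j<2r$. Hence a term vanishes if $z$
is chosen at two consecutive places. Every remaining term has the form
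\begin{equation}\label{eq:term}
 a_0w^{\varepsilon_1}a_1\cdots w^{\varepsilon_l}a_l
 \qquad(l\geqslant1,\ a_j\in\cP,\ \varepsilon_j=\pm1),
\end{equation}
where $w^{-1}$ stands for $w^*$. The places from which $w^{\varepsilon_j}$
and $w^{\varepsilon_{j+1}}$ are taken are at distance one or two. If the
distance is one, then $E_{\cE}(a_j)=0$. If it is two, then
$\varepsilon_j=\varepsilon_{j+1}$, because $U$ and $U^*$ alternate.

In the second case, split $a_j$ into $E_{\cE}(a_j)$ and
$a_j-E_{\cE}(a_j)$. As $w$ commutes with $\cE$, this writes
\eqref{eq:term} as a sum of products
\[
 a_0(d_1w^{k_1})b_1(d_2w^{k_2})\cdots b_{q-1}(d_qw^{k_q})a_l,
\]
where $q\geqslant1$, $d_j\in\cE$, $k_j\neq0$, and
$b_j\in\cP\cap\ker E_{\cE}$. Each $d_jw^{k_j}$ lies in
$W^*(\cE,w)\cap\ker E_{\cE}$. By Lemma~\ref{lem:haar}, these products have
trace zero, which proves \eqref{eq:word}.

(2) By \eqref{eq:expectation}, $E_{\cE}$ maps both $\cQ_1$ and $U\cQ_2U^*$
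into their common subalgebra $z\cQ_1z\oplus\cB_0\subseteq\cE$. On these two
algebras, $E_{\cE}$ therefore agrees with the expectation onto that
subalgebra, and the assertion follows from (1).
\end{proof}

We apply Proposition~\ref{prop:twist} twice, first to define an embedding of
$\cM$ and then to its ultrapower.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We return to the notation of the introduction and put $\cB_0=\cB(1-z)$.
If a von Neumann algebra $\cQ$ contains $z$, and $\cC$ is a von Neumann
algebra with unit $z$ containing $z\cQ z$, then
\begin{equation}\label{eq:corner}
 z(\cQ\vee\cC)z=\cC.
\end{equation}
Indeed, $zq_0c_1q_1\cdots c_kq_kz=(zq_0z)c_1(zq_1z)\cdots c_k(zq_kz)$ for
$q_j\in\cQ$ and $c_j\in\cC$.

Define subalgebras of $\cM$ by
\[
 \cC_i=z\cM_iz\oplus\cB_0,\qquad \cD_0=\cC_1\vee\cC_2,\qquad
 \cN_i=\cM_i\vee\cD_0.
\]
Then $\cB\subseteq\cC_i\subseteq\cM_i$, and $z\cN_iz=\cD_0z$ by
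\eqref{eq:corner}. Two applications of \eqref{eq:associative} give
\begin{equation}\label{eq:splitting}
 \cM=\cN_1*_{\cC_2}\cM_2=\cN_1*_{\cD_0}\cN_2.
\end{equation}

Let $\cN=\cR*L(\ZZ)$ and fix a standard semicircular operator $s\in L(\ZZ)$.
Since $\cM$ is Connes-embeddable, we may assume that
\[
 \cM\subseteq\cR^\omega\subseteq\cN^\omega\subseteq(\cN^\omega)^\omega
 =\cN^{\omega'},
\]
where the last inclusion is the diagonal one. The algebra
$\cP=\cO(\cR^{\omega'}:\cN^{\omega'})$ contains $\cR^{\omega'}$ and, by
Lemma~\ref{lem:scalar}, is free from $s$. Let $\cE=z\cP z\oplus\cB_0$, and
let $U$ be given by Proposition~\ref{prop:twist}. Both $\cB_0$ and $s$ lie
in $\cN^\omega$, so $U\in\cN^\omega$.

By Proposition~\ref{prop:twist}(2), $\cN_1$ and $U\cN_2U^*$ are free over
$\cD_0$, and $U$ commutes with $\cD_0$. In view of \eqref{eq:splitting},
there is an embedding $\pi\colon\cM\to\cN^\omega$ with
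\[
 \pi(x)=x\quad(x\in\cN_1),\qquad \pi(x)=UxU^*\quad(x\in\cN_2).
\]
Its ultrapower $\pi^\omega\colon\cM^\omega\to\cN^{\omega'}$ is the identity
on $\cB$. It maps $\cM_1^\omega$ into $\cR^{\omega'}$ and $\cM_2^\omega$
into $U\cR^{\omega'}U^*$. Hence \eqref{eq:functorial} gives
\[
 \pi^\omega(\cO_1)\subseteq\cP,\qquad \pi^\omega(\cO_2)\subseteq U\cP U^*.
\]
Since $zU=Uz=z$, both algebras $\pi^\omega(z\cO_iz)$ lie in $z\cP z$.
Therefore $\pi^\omega(\cD)\subseteq\cE$, and
\[
 \cQ_1=\pi^\omega(\cO_1\vee\cD),\qquad \cQ_2=U^*\pi^\omega(\cO_2\vee\cD)U
\]
are subalgebras of $\cP$ containing $\cB_0$. By \eqref{eq:corner},
$z\cQ_1z=\pi^\omega(\cD z)=z\cQ_2z$. Proposition~\ref{prop:twist}(2) now
shows that $\pi^\omega(\cO_1\vee\cD)$ and $\pi^\omega(\cO_2\vee\cD)$ are
free over $\pi^\omega(\cD)$. Since $\pi^\omega$ preserves the trace, the
first assertion follows. If $\cB$ is atomic, then $z=0$ and
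$\cD=\cB\subseteq\cO_i$.
\end{proof}

Recall that $\cB^\omega=\cB$ when $\cB$ is atomic.

\begin{corollary}\label{cor:problem}
Suppose that $\cM_1,\cM_2$ are Connes-embeddable and $\cB$ is atomic. For
$i=1,2$, let $v_i\in\cM^\omega$ be a $\cB$-Haar unitary operator connected
to a Haar unitary operator in $\cM_i^\omega$. Then $v_1$ and $v_2$ are free.
\end{corollary}

\begin{proof}
A free product of Connes-embeddable algebras over a hyperfinite subalgebra
is Connes-embeddable \cite{BDJ08}, so Theorem~\ref{thm:free} applies. The
nonzero powers of $v_i$ lie in $\cO_i\cap\ker E_{\cB}$. Hence every
alternating product of such powers has trace zero.
\end{proof}

\begin{remark}
For arbitrary $\cB$, the expectation $E_{\cD}$ agrees with $E_{\cB}$ on
$(1-z)\cM^\omega(1-z)$. Thus, in Theorem~\ref{thm:free}, the two corners
$(1-z)\cO_i(1-z)$ are always free over $\cB(1-z)$.
\end{remark}

\section{Counterexamples for nonatomic amalgams}\label{sec:counterexamples}

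We now prove Theorem~\ref{thm:counterexample}. We construct a unitary
operator $y$ whose forward conjugates of $u_1$ and backward conjugates of
$u_2$ all lie in one abelian subalgebra of $\cB$. Each pair $(u_i,y)$ then
satisfies the relations of the lamplighter group $\ZZ\wr\ZZ$.

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Assume first that $\cB$ is diffuse. Since $\cM_1\nprec_{\cM_1}\cB$, every
$\cM_1$-$\cM_1$-subbimodule of $L^2(\cM)$ of finite right dimension lies in
$L^2(\cM_1)$ \cite[Theorem~1.1]{IPP08}. It follows that
$\cM_1'\cap\cM=\mathbb C$, so $\cM$ is a type $\mathrm{II}_1$ factor. An
$\cM_1$-$\cB$-subbimodule of $L^2(\cM)$ of finite right dimension generates
an $\cM_1$-$\cM_1$-subbimodule of finite right dimension. It therefore lies
in $L^2(\cM_1)$ and is zero. Hence $\cM\nprec_{\cM}\cB$, and
Lemma~\ref{lem:commutant} applies to each of $\cM_1$, $\cM_2$, and $\cM$.

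Choose commuting, jointly independent Haar unitary operators $c_j\in\cB$,
indexed by $j\in\ZZ\setminus\{0\}$, and let $\cC$ be the von Neumann algebra
they generate. Lemma~\ref{lem:commutant} gives $\cB$-Haar unitary operators
$u_i\in\cC'\cap\cM_i^\omega$. For each $i$, the operators $u_i$ and
$(c_j)_{j\neq0}$ form a commuting, jointly independent Haar family. Any
injection of this family into itself extends to an embedding of the abelian
algebra $W^*(u_i,\cC)$, and this embedding is implemented by a unitary
operator in $\cM_i^\omega$. We thus obtain unitary operators
$m_i\in\cM_i^\omega$ such that, for all $j\geqslant1$,
\begin{equation}\label{eq:shifts}
 \begin{aligned}
 m_1u_1m_1^*&=c_1, & m_1c_jm_1^*&=c_{j+1}, & m_1c_{-j}m_1^*&=c_{-j},\\
 m_2u_2m_2^*&=c_{-1}, & m_2c_{-j}m_2^*&=c_{-j-1}, & m_2c_jm_2^*&=c_j.
 \end{aligned}
\end{equation}
These relations are unchanged if $m_i$ is multiplied on the right by a
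unitary operator in $W^*(u_i,\cC)'\cap\cM_i^\omega$. By
Lemma~\ref{lem:commutant}, we may therefore assume that
$E_{\cB^\omega}(m_i)=0$.

Put $y=m_2^*m_1$. Since $\cM_1^\omega$ and $\cM_2^\omega$ are free over
$\cB^\omega$, the operator $y$ is $\cB$-Haar. From \eqref{eq:shifts},
\[
 y^ju_1y^{-j}=c_j,\qquad y^{-j}u_2y^j=c_{-j}\qquad(j\geqslant1).
\]
Thus $u_1$ commutes with $y^ju_1y^{-j}$, and $u_2$ commutes with
$y^{-j}u_2y^j$, for every $j\geqslant1$. Conjugating by powers of $y$, we
see that
\[
 \cA_i=W^*\bigl(y^ju_iy^{-j}:j\in\ZZ\bigr)
\]
is abelian. As $y$ normalizes $\cA_i$, the algebra
$W^*(u_i,y)=W^*(\cA_i,y)$ is amenable. Applying Lemma~\ref{lem:commutant} to
$\cM$, we find $\cB$-Haar unitary operators
\[
 x_i\in W^*(u_i,y)'\cap\cM^\omega\qquad(i=1,2).
\]
Then $u_1,x_1,y,x_2,u_2$ is a chain, and the theorem holds with
$v_1=v_2=y$.

Now let $0\neq z\neq1$. The factors $z\cM_iz$ are free over $\cB z$ in
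$z\cM z$. A nonzero $z\cM_iz$-$\cB z$-subbimodule of $L^2(z\cM_iz)$ of
finite right dimension would generate an $\cM_i$-$\cB$-subbimodule of finite
right dimension, because $1$ is a finite sum of projections subequivalent to
$z$ in $\cM_i$. Thus $z\cM_iz\nprec_{z\cM_iz}\cB z$. The first case, applied
to $z\cM_1z*_{\cB z}z\cM_2z$, gives operators
$u_i^0,x_i^0,y\in z\cM^\omega z$.

A type $\mathrm{II}_1$ factor does not intertwine into an atomic subalgebra.
So Lemma~\ref{lem:commutant} also gives $\cB(1-z)$-Haar unitary operators
$a_i$ in $(1-z)\cM_i^\omega(1-z)$. Put
\[
 u_i=u_i^0+a_i,\qquad x_i=x_i^0+a_i,\qquad v_i=y+a_i.
\]
These operators are $\cB$-Haar and satisfy (1). The algebra $W^*(u_i,v_i)$
lies in the amenable algebra $W^*(u_i^0,y)\oplus W^*(a_i)$, which gives (2).
Finally, $v_1z=y=v_2z$, and $\tau_\omega(a_1a_2^*)=0$ by freeness over
$\cB^\omega$. Hence $\tau_\omega(v_1v_2^*)=\tau(z)$, which is (3).
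\end{proof}

\begin{remark}\label{rem:prescribed}
In the diffuse case, the proof works for any prescribed $\cB$-Haar unitary
operators $u_i\in\cM_i^\omega$ that commute with a common diffuse subalgebra
of $\cB$: one chooses the $c_j$ in that subalgebra. For example, if
$\cM_i=\cR\mathbin{\overline\otimes}\cR$ and $\cB=\cR\otimes1$, then $u_i$
may be any Haar unitary operator in $1\otimes\cR\subseteq\cM_i$.
\end{remark}

Combining the two theorems gives the following characterization.

\begin{corollary}\label{cor:equivalence}
Suppose that $\cM$ is Connes-embeddable and $\cM_i\nprec_{\cM_i}\cB$ for
$i=1,2$. The following are equivalent.
\begin{enumerate}
\item $\cB$ is atomic.
\item $\cO_1$ and $\cO_2$ are free over $\cB^\omega$.
\item Two chains of $\cB$-Haar unitary operators in $\cM^\omega$ that start
in $\cM_1^\omega$ and $\cM_2^\omega$, respectively, have free last terms.
\item If $\cP_1,\cP_2\subseteq\cM^\omega$ are separable and amenable and
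each $\cP_i\cap\cM_i^\omega$ is diffuse, then $\cP_1\vee\cB^\omega$ and
$\cP_2\vee\cB^\omega$ are free over $\cB^\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:free} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
immediate. For (2)$\Rightarrow$(4), note that $\cM$ is a factor by
\cite[Theorem~1.1]{IPP08}. By \eqref{eq:matrix}, some Haar unitary operator
in $\cM^\omega$ commutes with $\cP_i$. It connects every Haar unitary
operator of $\cP_i$ to one in $\cP_i\cap\cM_i^\omega$. As $\cP_i$ is
diffuse, we get $\cP_i\vee\cB^\omega\subseteq\cO_i$. Finally, if $\cB$ is
not atomic, then the operators in Theorem~\ref{thm:counterexample} violate
(3), and the algebras $\cP_i=W^*(u_i,v_i)$ violate (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDJ08}
N.~Brown, K.~Dykema, K.~Jung.
\emph{Free entropy dimension in amalgamated free products.}
Proc. Lond. Math. Soc. (3) 97 (2008), 339--367.

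\bibitem{BO08}
N.~Brown, N.~Ozawa.
\emph{$C^*$-algebras and finite-dimensional approximations.}
Grad. Stud. Math., 88. Amer. Math. Soc., Providence, 2008.

\bibitem{CIKE23}
I.~Chifan, A.~Ioana, S.~Kunnawalkam Elayavalli.
\emph{An exotic $\mathrm{II}_1$ factor without property Gamma.}
Geom. Funct. Anal. 33 (2023), 1243--1265.

\bibitem{Co76}
A.~Connes.
\emph{Classification of injective factors.}
Ann. of Math. (2) 104 (1976), 73--115.

\bibitem{Da26}
E.~Davis.
\emph{Finite-order independence: stability, lifting, and strong
convergence.}
arXiv:2611.41877.

\bibitem{HI24}
C.~Houdayer, A.~Ioana.
\emph{Asymptotic freeness in tracial ultraproducts.}
Forum Math. Sigma 12 (2024), e88.

\bibitem{IPP08}
A.~Ioana, J.~Peterson, S.~Popa.
\emph{Amalgamated free products of weakly rigid factors and calculation of
their symmetry groups.}
Acta Math. 200 (2008), 85--153.

\bibitem{JKE24}
D.~Jekel, S.~Kunnawalkam Elayavalli.
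\emph{Upgraded free independence phenomena for random unitaries.}
arXiv:2404.17114.

\bibitem{KE25}
S.~Kunnawalkam Elayavalli.
\emph{50 open problems: ultraproduct $\mathrm{II}_1$ factors.}
arXiv:2511.20377.

\bibitem{KEP25}
S.~Kunnawalkam Elayavalli, G.~Patchell.
\emph{Sequential commutation in tracial von Neumann algebras.}
J. Funct. Anal. 288 (2025), Paper No.~110719.

\bibitem{MWY26}
M.~Ma, W.~Wu, Y.~Ye.
\emph{Orthogonal lifting and amenability in ultrapowers.}
arXiv:2611.29924.

\bibitem{NSS02}
A.~Nica, D.~Shlyakhtenko, R.~Speicher.
\emph{Operator-valued distributions. I. Characterizations of freeness.}
Int. Math. Res. Not. 2002, no.~29, 1509--1538.

\bibitem{PS26}
G.~Patchell, A.~Shiner.
\emph{Lifting for $N$-independent sets in $\mathrm{II}_1$ factors.}
arXiv:2609.10087.

\bibitem{Po06}
S.~Popa.
\emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable
actions of $w$-rigid groups.~I.}
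Invent. Math. 165 (2006), 369--408.

\bibitem{Po14}
S.~Popa.
\emph{Independence properties in subalgebras of ultraproduct
$\mathrm{II}_1$ factors.}
J. Funct. Anal. 266 (2014), 5818--5846.

\bibitem{Sh99}
D.~Shlyakhtenko.
\emph{$A$-valued semicircular systems.}
J. Funct. Anal. 166 (1999), 1--47.

\end{thebibliography}

\end{document}
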